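# Multiple blow-up for the sinh-Poisson equation without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossi and Pistoia constructed solutions of the sinh-Poisson equation that blow up with masses $4\pi k(k\pm1)$ at the centre of a centrally symmetric domain, and conjectured that the symmetry is unnecessary. We show that such a blow-up point must satisfy $k$ explicit complex equations. This disproves the conjecture for every $k\ge2$. Conversely, in any smooth bounded domain and for any number of points, these equations and a finite-dimensional nondegeneracy condition imply existence. Without nondegeneracy they give solutions with boundary values $O(\lambda)$. The Grossi–Pistoia theorem is a special case.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a smooth bounded domain with Dirichlet Green function $G$. We study
$$-\Delta u=\lambda(e^u-e^{-u})\quad\text{in }\Omega \tag{1}$$
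as $\lambda\to0^+$. The *Dirichlet problem* is (1) with $u=0$ on $\partial\Omega$.

### Known results

By Ohtsuka–Suzuki [14] and Jost–Wang–Ye–Zhou [13] (see also [12]), the local masses of $\lambda e^{\pm u}$ at a blow-up point of a sequence of bounded mass are $4\pi k(k\pm1)$ for some $k\in\mathbb Z\setminus\{0\}$. We call $k$ the *charge*. Solutions with several points of charge $\pm1$ were constructed in [3, 4].

Grossi and Pistoia [10, Theorem 1.1] proved that if $\Omega=-\Omega\ni0$, then for every $k$ the Dirichlet problem has even solutions that converge to $8\pi kG(\cdot,0)$ and have these masses. They conjectured that their theorem holds in every domain, with blow-up at the maximum point of the Robin function.

Pistoia and Ricciardi [16] extended the construction to asymmetric exponents, under the same symmetry in the case of (1). They also record the necessary condition that a single blow-up point is a critical point of the Robin function. Recent tower constructions for Toda systems still assume symmetry [11]. The towers in [9] live on domains with a shrinking hole. I know of no earlier existence result for $|k|\ge2$ in a fixed domain without symmetry, and of no obstruction beyond the first-order one.

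### New results

Write $\partial=\partial/\partial z$. A *configuration* is a set $\Xi=\{\xi_1,\dots,\xi_m\}\subset\Omega$ with charges $k_i\in\mathbb Z\setminus\{0\}$. Put
$$d=\sum_i|k_i|,\qquad u_*=8\pi\sum_i k_iG(\cdot,\xi_i),\qquad h_i=u_*+4k_i\log|z-\xi_i|.$$
The function $h_i$ is harmonic near $\xi_i$. The configuration is **balanced** if
$$\partial^{2j-1}h_i(\xi_i)=0\qquad(1\le i\le m,\ 1\le j\le|k_i|). \tag{2}$$

To define nondegeneracy, let $K_1[v]=v$, $K_2[v]=v''-2v^3,\dots$ be the differential polynomials of the modified KdV hierarchy, given by (5) below. Let $v_*=\frac12\partial u_*$, which is meromorphic in $\Omega$. For $t=(t_{ij})\in\mathbb C^d$ there is a unique harmonic function $w_t$ on $\Omega\setminus\Xi$, vanishing on $\partial\Omega$, such that for each $i$
$$\rho_i=w_t-\operatorname{Re}\sum_{j=1}^{|k_i|}t_{ij}K_j[v_*]$$
extends harmonically to $\xi_i$. Define the real-linear map
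$$\mathcal Jt=\big(\partial^{2j-1}\rho_i(\xi_i)\big)_{i,j}\in\mathbb C^d.$$
The configuration is **nondegenerate** if $\mathcal J$ is invertible. When all $|k_i|=1$, being balanced and nondegenerate means being a nondegenerate critical point of the Kirchhoff–Routh function.

Symmetry can be used when it is present. Let $\Gamma$ be a finite group, possibly trivial, of Euclidean isometries of $\Omega$ with $u_*\circ\gamma=\chi(\gamma)u_*$, where $\chi(\gamma)=\pm1$. Call a function *symmetric* if it obeys the same rule. The configuration is **$\Gamma$-nondegenerate** if $t=0$ is the only element of $\ker\mathcal J$ for which $w_t$ is symmetric.

**Theorem 1.** *Consider any configuration in any smooth bounded domain.*

*(a) If solutions of (1) with $\lambda=\lambda_n\to0$ converge to $u_*$ locally uniformly in $\Omega\setminus\Xi$, then the configuration is balanced.*

*(b) If it is balanced, then for all small $\lambda>0$ there are solutions $u_\lambda\in C^\infty(\overline\Omega)$ of (1) with*
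$$u_\lambda=u_*+O(\lambda)\ \text{ locally uniformly in }\overline\Omega\setminus\Xi,\qquad \lambda e^{\pm u_\lambda}\rightharpoonup\sum_i4\pi k_i(k_i\pm1)\delta_{\xi_i}. \tag{3}$$

*(c) If it is balanced and $\Gamma$-nondegenerate, then $u_\lambda$ can be chosen symmetric and equal to zero on $\partial\Omega$.*

Part (c) contains [10, Theorem 1.1], up to the labelling of signs. Take $\Omega=-\Omega$, $\Xi=\{0\}$ and $\Gamma=\{\pm1\}$. Then $h_1$ is even, so (2) holds. The functions $K_j[v_*]$ are odd, with poles of exact order $2j-1$ for $j\le|k_1|$ (Lemma 2.1). So $w_t$ is even only if $t=0$.

Say that a configuration is *realized* if the Dirichlet problem has solutions satisfying (3) for all small $\lambda$. Let $\mathbb D$ be the unit disc.

**Theorem 2.** *Let $g:\mathbb D\to\Omega$ be conformal and onto, and let $k\ge1$. Consider the single point $g(0)$ with charge $\pm k$.*

*(a) It is balanced if and only if*
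$$g''(0)=g^{(4)}(0)=\dots=g^{(2k)}(0)=0. \tag{4}$$

*(b) Assume (4), and normalize $g(\zeta)=\zeta+\sum_{n\ge2}g_n\zeta^n$. There is a $k\times k$ matrix $B$, whose entries are polynomials in $g_2,\dots,g_{4k-1}$ without constant term, such that the configuration is realized whenever $\det(1-B\bar B)\ne0$. It is realized in $g(r\mathbb D)$ for all but finitely many $r\in(0,1]$.*

*(c) If $\Omega$ is convex and $k=2$, it is realized if and only if (4) holds.*

*(d) Let $g(\zeta)=\zeta+\tau\zeta^4$ with $0<\tau\le1/16$. Then $\Omega$ is convex with analytic boundary. For every $\xi\in\Omega$ and every $k\ge2$, no sequence of solutions of (1) with $\lambda\to0$ converges to $\pm8\pi kG(\cdot,\xi)$ locally uniformly in $\Omega\setminus\{\xi\}$. Thus the Grossi–Pistoia conjecture is false for every $k\ge2$.*

**Theorem 3.** *(a) Any nonzero integers $k_1,\dots,k_m$ are the charges of a realized configuration in some smooth bounded simply connected domain.*

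*(b) Given $\Omega$, there is a residual set of smooth embeddings $\Theta:\overline\Omega\to\mathbb C$ such that every balanced configuration in $\Theta(\Omega)$ has all charges equal to $\pm1$.*

These theorems concern the limit and the masses, as does [10, Theorem 1.1]. We do not determine the arrangement of the bubbles inside a blow-up point.

**Method and credit.** Necessity follows from the conservation laws of the sinh-Gordon equation, in a recursive form going back to Pinkall–Sterling [15]. For existence we use exact local solutions. They come from the loop-group method of Dorfmeister–Pedit–Wu [6], whose meromorphic potentials were studied by Dorfmeister–Haak [5], combined with the Darboux recursion of Adler–Moser [1]. Conditions (2) correspond to the trivial-monodromy conditions of Duistermaat–Grünbaum [7]. The matching step is in the spirit of [2] and [17]. Everything needed from these theories is proved below.

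## 2. Conservation laws and necessity

A prime denotes $\partial$. For a smooth function $v$, define formal series $K=\sum_{j\ge1}K_jx^j$ and $P=-\frac12+\sum_{j\ge1}P_jx^j$ by
$$K=x(K''-2vP),\qquad P^2=\tfrac14+(K')^2-K^2/x. \tag{5}$$
These equations determine $K_1,P_1,K_2,P_2,\dots$ successively as polynomials in $v,v',\dots$. One has $K_j[-v]=-K_j[v]$. If $v^{(n)}$ is given weight $n+1$, then $K_j$ and $P_j$ are homogeneous of weights $2j-1$ and $2j$. Differentiating the second equation and using the first gives
$$P'=2vK'. \tag{6}$$

We call a power series *even modulo $z^N$* if it has no odd terms of degree less than $N$, and define *odd modulo $z^N$* similarly.

**Lemma 2.1.** *Let $v$ be meromorphic with a simple pole at $0$ of residue $k\in\mathbb Z\setminus\{0\}$. Then $z^{2j-1}K_j[v]$ is holomorphic at $0$, and its value $\kappa_j$ there is nonzero for $j\le|k|$. If $zv$ is even modulo $z^N$, so is $z^{2j-1}K_j[v]$.*

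*Proof.* By homogeneity, $z^{2j-1}K_j$ and $z^{2j}P_j$ are polynomials in the functions $(z\partial)^n(zv)$. This gives holomorphy and the parity statement. By (6), $z^{2j}P_j$ equals $k(2j-1)\kappa_j/j$ at $0$. Hence (5) gives
$$\kappa_1=k,\qquad \kappa_{j+1}=\frac{2(2j-1)}{j}(j^2-k^2)\kappa_j.\qquad\square$$

**Lemma 2.2.** *Let $u$ solve (1), and put $v=\frac12\partial u$, $s=-\frac\lambda4\sinh u$, $c=-\frac\lambda4\cosh u$. Then every coefficient in $x$ of the one-form*
$$P\,dz+2x(sK'-cP)\,d\bar z$$
*is closed.*

*Proof.* We have $\bar\partial v=s$, $s'=2vc$ and $c'=2vs$. By (5) and (6),
$$(cK'-sP)'=cK/x,\qquad (sK'-cP)'=sK/x. \tag{7}$$
Set $\alpha=\bar\partial K-2x(cK'-sP)$ and $\beta=\bar\partial P-2sK$. By (7), $\bar\partial K'=\alpha'+2cK$. Applying $\bar\partial$ to the two equations (5) now gives
$$\alpha=x(\alpha''-2v\beta),\qquad P\beta=K'\alpha'-\alpha K/x.$$
If $\alpha=O(x^n)$, the second identity gives $\beta=O(x^n)$, and then the first gives $\alpha=O(x^{n+1})$. Hence $\alpha=\beta=0$. So $\bar\partial P=2sK=\partial\big(2x(sK'-cP)\big)$ by (7). $\square$

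**Proof of Theorem 1(a).** Translate so that $\xi_i=0$. By interior elliptic estimates, the solutions converge to $u_*$ with all derivatives on a small circle about $0$. The forms of Lemma 2.2 have zero integral over this circle, and their $d\bar z$ parts are $O(\lambda_n)$ on it. Therefore $\operatorname{res}_0P_j[v_*]=0$ for all $j$.

Write $v_*=-k_i/z+\sum_{n\ge0} b_nz^n$, where $b_n=\partial^{n+1}h_i(0)/(2\,n!)$. Let $j\le|k_i|$, and suppose inductively that $b_{2l-2}=0$ for $l<j$. Then $zv_*$ is even modulo $z^{2j-1}$, so the polar part of $K_j[v_*]$ is odd by Lemma 2.1. Using (6),
$$0=\operatorname{res}P_j=-\operatorname{res}(zP_j')=2\operatorname{res}\big((zv_*)'K_j\big)=2(2j-1)\kappa_j\,b_{2j-2}.$$
Since $\kappa_j\ne0$, we get $b_{2j-2}=0$. This proves (2). $\square$

We will need one more identity.

**Lemma 2.3.** *Let $\varphi,\tilde\varphi$ be holomorphic without zeros, and suppose that $b=\varphi\tilde\varphi$ satisfies $b'=\tilde\varphi^2$. Put $v=\varphi'/\varphi$ and $\tilde v=\tilde\varphi'/\tilde\varphi$. Then for all $l$,*
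$$\Big(\frac{K_l[v]+K_l[\tilde v]}{b}\Big)'=-2\varphi^{-2}K_l[v].$$

*Proof.* Put $R=K'+P$, computed for $v$. Equations (5) and (6) give
$$K[v]=x(R'-2vR),\qquad R^2+x\big((R')^2-2RR''+4(v'+v^2)R^2\big)=\tfrac14.$$
As $R=-\frac12+O(x)$, the second equation determines $R$ from $v'+v^2$ alone.

Now $v+\tilde v=b'/b=\tilde\varphi/\varphi$, so $(v+\tilde v)'=\tilde v^2-v^2$. Thus $v$ and $-\tilde v$ have the same $R$, and $K[\tilde v]=-x(R'+2\tilde vR)$. It follows that $(K[v]+K[\tilde v])/b=-2xR\varphi^{-2}$. Differentiating gives the claim. $\square$

## 3. Exact local solutions

Let $H=L^2(S^1;\mathbb C^2)$, with variable $\sigma\in S^1$ and orthonormal basis
$$e_{2n}=(\sigma^n,0)^T,\qquad e_{2n+1}=(0,\sigma^n)^T\qquad(n\in\mathbb Z).$$
The inner product is linear in the first slot. Let $H_n$ be the closed span of $\{e_l:l\le n\}$, and let $\pi_n$ be the orthogonal projection onto it. Continuous $2\times2$ matrix functions of $\sigma$ act on $H$ by multiplication.

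For a holomorphic function $\varphi(z)$ without zeros and $\varepsilon\in\mathbb R$, consider holomorphic solutions $\Phi(z)$, with values in the invertible matrix functions of $\sigma$, of
$$\Phi'=\varepsilon\Phi A_\varphi,\qquad A_\varphi=\begin{pmatrix}0&\sigma\varphi^2\\ \varphi^{-2}&0\end{pmatrix}. \tag{8}$$
The operator $A_\varphi$ is a weighted shift: $A_\varphi e_n=q_ne_{n+1}$, with $q_n=\varphi^{-2}$ for even $n$ and $q_n=\varphi^2$ for odd $n$. Define
$$N_n=\operatorname{dist}(\Phi e_n,\Phi H_{n-1})^2,\qquad U[\varphi,\Phi]=4\log|\varphi|+\log(N_0/N_1).$$
Multiplication by $\sigma$ is unitary and commutes with $\Phi$, so $N_{n+2}=N_n$.

Let $\psi_n$ be the component of $\Phi e_n$ orthogonal to $\Phi H_{n-1}$. The operator $\Lambda_n=\pi_n\Phi^*\Phi\pi_n+1-\pi_n$ is positive and invertible. The vector $\Phi\Lambda_n^{-1}e_n$ lies in $\Phi H_n$ and is orthogonal to $\Phi H_{n-1}$. Hence
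$$N_n^{-1}=\langle\Lambda_n^{-1}e_n,e_n\rangle,\qquad \psi_n=N_n\Phi\Lambda_n^{-1}e_n. \tag{9}$$
In particular $N_n$ and $\psi_n$ are smooth in $z$.

**Lemma 3.1.** *The function $U=U[\varphi,\Phi]$ solves*
$$-\Delta U=8\varepsilon^2(e^U-e^{-U}). \tag{10}$$

*Proof.* Since $\psi_n\in\Phi(e_n+H_{n-1})$, equation (8) gives
$$\partial\psi_n\in\varepsilon q_n\psi_{n+1}+\Phi H_n,\qquad \bar\partial\psi_n\in\Phi H_{n-1}.$$
Differentiate the relations $\langle\psi_n,\Phi e_l\rangle=0$ for $l<n$, and $\langle\psi_n,\psi_n\rangle=N_n$. This yields
$$\partial\psi_n=\varepsilon q_n\psi_{n+1}+(\partial\log N_n)\psi_n,\qquad \bar\partial\psi_n=-\varepsilon\bar q_{n-1}\frac{N_n}{N_{n-1}}\psi_{n-1}.$$
Comparing the $\psi_n$ components in $\bar\partial\partial\psi_n=\partial\bar\partial\psi_n$ gives
$$\partial\bar\partial\log N_n=\varepsilon^2(E_n-E_{n-1}),\qquad E_n=|q_n|^2N_{n+1}/N_n.$$
Here $E_n=e^{-U}$ for even $n$ and $E_n=e^U$ for odd $n$. Subtracting the equation for $n=1$ from that for $n=0$ gives (10). $\square$

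Let $\mathbb D_2=\{|z|<2\}$ and $\mathbb A=\{1<|z|<2\}$. A **chain** is a sequence $\varphi_0,\dots,\varphi_k$ of zero-free holomorphic functions on $\mathbb A$ such that $\varphi_0$ extends holomorphically without zeros to $\mathbb D_2$ and
$$(\varphi_j\varphi_{j-1})'=\varphi_{j-1}^2\qquad(1\le j\le k). \tag{11}$$
Multiplying all members by one nonzero constant gives another chain.

**Lemma 3.2.** *The members of a chain extend meromorphically to $\mathbb D_2$, and each $\varphi_j^2$ has a meromorphic primitive. Let $\Sigma$ be the finite set of their zeros and poles. For $\varphi=\varphi_k$ and $\varepsilon\ne0$, every solution $\Phi$ of (8) is single-valued on $\mathbb D_2\setminus\Sigma$, and $U[\varphi_k,\Phi]$ extends to a smooth solution of (10) on all of $\mathbb D_2$.*

*Proof.* With $b=\varphi_j\varphi_{j-1}$, set
$$T_j=\begin{pmatrix}0&\sigma b\\ b^{-1}&-\varepsilon^{-1}\end{pmatrix},\qquad T_j^{-1}=\begin{pmatrix}(\varepsilon\sigma)^{-1}&b\\ (\sigma b)^{-1}&0\end{pmatrix}.$$
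By (11),
$$T_j'=\begin{pmatrix}0&\sigma\varphi_{j-1}^2\\ -\varphi_j^{-2}&0\end{pmatrix}=\varepsilon(T_jA_{\varphi_j}-A_{\varphi_{j-1}}T_j).$$
So if $\tilde\Phi$ solves (8) for $\varphi_{j-1}$, then $\tilde\Phi T_j$ solves it for $\varphi_j$.

Let $\Phi_0$ be a solution for $\varphi_0$ on $\mathbb D_2$. Suppose $\varphi_0,\dots,\varphi_j$ are meromorphic in $\mathbb D_2$. Then $\Phi_0T_1\cdots T_j$ is a single-valued solution for $\varphi_j$ away from their zeros and poles. So the monodromy along any loop is trivial for all $\varepsilon\ne0$. That monodromy equals $1+\varepsilon\oint A_{\varphi_j}dz+O(\varepsilon^2)$, so $\varphi_j^2$ has no residues. If $j<k$, then (11) extends $\varphi_{j+1}$ meromorphically. By induction the first assertions hold, and every solution for $\varphi_k$ has the form $\Phi=C\Phi_0T_1\cdots T_k$ with $C$ independent of $z$.

The formulas for $T_j^{\pm1}$ show that $T_jH_n=H_{n+1}$. Also $T_je_0=b^{-1}e_1$ and $T_je_1=be_2-\varepsilon^{-1}e_1$. So the quantities $N_n$ of $\tilde\Phi T_j$ and $\tilde N_n$ of $\tilde\Phi$ satisfy $N_0=|b|^{-2}\tilde N_1$ and $N_1=|b|^2\tilde N_0$. This gives $U[\varphi_j,\tilde\Phi T_j]=-U[\varphi_{j-1},\tilde\Phi]$. Therefore
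$$U[\varphi_k,\Phi]=(-1)^kU[\varphi_0,C\Phi_0].$$
The right side is a smooth solution on $\mathbb D_2$ by Lemma 3.1. $\square$

We now choose $\Phi$ so that on $\mathbb A$ it depends regularly on $\varepsilon$, including at $\varepsilon=0$. Let $\mathcal A$ be the Banach algebra of Laurent series $a=\sum a_nz^n$ with norm
$$\|a\|=\sum_n|a_n|\max(1,2^n).$$
Put $\operatorname{res}a=a_{-1}$ and $Ia=\sum_{n\ne-1}a_nz^{n+1}/(n+1)$. The operator $I$ is bounded on $\mathcal A$. For a finite union $C$ of circles, let $W(C)$ be the Banach space of real functions on $C$ with absolutely convergent Fourier series.

For $\varphi$ invertible in $\mathcal A$ and $\varepsilon$ small, solve
$$\Phi=1+\varepsilon I(\Phi A_\varphi) \tag{12}$$
by a Neumann series in the operator-valued version of $\mathcal A$. Define $U_{\varepsilon,\varphi}=U[\varphi,\Phi]$ on $\overline{\mathbb A}$. Here and in the next lemma, the required smallness of $\varepsilon$ is locally uniform in $\varphi$.

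**Lemma 3.3.**

*(i) The map $(\varepsilon,\varphi)\mapsto U_{\varepsilon,\varphi}|_{\partial\mathbb A}\in W(\partial\mathbb A)$ is smooth, and $U_{0,\varphi}=4\log|\varphi|$.*

*(ii) $U_{\varepsilon,\varphi}$ is even in $\varepsilon$. Replacing $\varphi$ by $\omega_1\varphi(\omega z)$, where $|\omega|=|\omega_1|=1$, replaces $U(z)$ by $U(\omega z)$. Replacing $\varphi$ by $\overline{\varphi(\bar z)}$ replaces $U(z)$ by $U(\bar z)$.*

*(iii) If $\varphi$ is the last member of a chain and $\varepsilon\ne0$, then $\Phi$ solves (8). Hence $U_{\varepsilon,\varphi}$ extends to a smooth solution of (10) on $\mathbb D_2$.*

*Proof.* (i) The solution of (12) is analytic in $(\varepsilon,\varphi)$. On each circle, taking adjoints is a real-linear isometry of the algebra of operator-valued absolutely convergent Fourier series. Since $\Lambda_n=1+O(\varepsilon)$, the inverse in (9) and $\log N_n$ are given by convergent power series.

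(ii) Multiplying the weights $q_n$ by arbitrary unimodular constants conjugates $A_\varphi$, and hence $\Phi$, by a constant diagonal unitary operator. This leaves every $N_n$ unchanged. Evenness follows. The rotation rule follows because $\Phi(\omega z)$ solves (12) with weights $\omega q_n(\omega z)$. For the reflection rule, conjugate the coordinates in the basis $(e_n)$.

(iii) Equation (12) gives $\Phi'=\varepsilon\Phi A_\varphi-\varepsilon Q/z$, where $Q=\operatorname{res}(\Phi A_\varphi)$. Let $\Psi$ solve (8) with $\Psi(3/2)=1$. It is single-valued by Lemma 3.2, and $\Psi=1+O(\varepsilon)$ on $|z|=3/2$. Integrating $(\Phi\Psi^{-1})'=-\varepsilon Q\Psi^{-1}/z$ over that circle gives $Q(1+O(\varepsilon))=0$. So $Q=0$. $\square$

## 4. A manifold of chains

For $j\ge0$, let $X_j\subset\mathcal A$ consist of the power series that are even modulo $z^{2j}$. It is a closed subalgebra. Put
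$$Y_j=X_j\oplus\operatorname{span}\{z^{-1},z^{-3},\dots,z^{1-2j}\}.$$

**Proposition 4.1.** *For each $k\ge0$ there is a germ at $0$ of a complex submanifold $M_k\subset\mathcal A$ with $T_0M_k=Y_k$. It is invariant under $a(z)\mapsto a(\omega z)$ for $|\omega|=1$, and under $a(z)\mapsto\overline{a(\bar z)}$. Moreover:*

*(i) For $a\in M_k$, the function $z^ke^a$ is the last member of a chain whose members depend holomorphically on $a$ in $\mathcal A$.*

*(ii) Every small $a\in X_k$ belongs to $M_k$. Its chain has the form $\varphi_j=z^j\exp(\text{an element of }X_0)$.*

*(iii) If $a\in X_k$ is small and holomorphic near $\overline{\mathbb D}_2$, and $v=k/z+a'$, then*
$$T_aM_k=X_k\oplus\operatorname{span}_{\mathbb C}\{K_1[v],\dots,K_k[v]\}.$$

*Proof.* Take $M_0=X_0$. Let $k\ge1$, and suppose that $M_{k-1}$ has been constructed. For small $a$, put
$$\varphi=z^ke^a,\qquad b=-1/I(\varphi^{-2}),\qquad\tilde\varphi=b/\varphi.$$
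Then $\tilde\varphi=(2k-1)z^{k-1}e^{\mathcal R(a)}$, where
$$\mathcal R(a)=-a-\log\big((1-2k)z^{2k-1}I(z^{-2k}e^{-2a})\big). \tag{13}$$
The map $\mathcal R$ is holomorphic near $0$, fixes $0$, and commutes with the stated symmetries. Its derivative satisfies
$$D\mathcal R(0)z^n=-\frac{n+2k-1}{n-2k+1}\,z^n\qquad(n\ne2k-1). \tag{14}$$

Consider the hypersurfaces
$$Z=\{a:\operatorname{res}(z^{-2k}e^{-2a})=0\},\qquad \tilde Z=\{a:\operatorname{res}(z^{2k-2}e^{2a})=0\}.$$
Their tangent spaces at $0$ are $\{a_{2k-1}=0\}$ and $\{a_{1-2k}=0\}$. If $a\in Z$, then $(-1/b)'=\varphi^{-2}$, that is, $b'=\tilde\varphi^2$. Hence $\mathcal R$ maps $Z$ into $\tilde Z$. Also $M_{k-1}\subset\tilde Z$, by (i) for $k-1$ and Lemma 3.2. Define
$$M_k=\{a\in Z:\mathcal R(a)\in M_{k-1}\}.$$

For $n\ne\pm(2k-1)$, the multipliers in (14) are bounded and bounded away from zero. So $D\mathcal R(0)$ maps $T_0Z$ onto $\{a_{2k-1}=a_{1-2k}=0\}$. The one missing direction in $T_0\tilde Z$ is $z^{2k-1}$, which lies in $Y_{k-1}$. The preimage of $Y_{k-1}$ in $T_0Z$ is $Y_k$, which is complemented. Thus $\mathcal R:Z\to\tilde Z$ is transverse to $M_{k-1}$. Consequently $M_k$ is a submanifold near $0$, with $T_0M_k=Y_k$ and
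$$T_aM_k=\{\eta:\operatorname{res}(\varphi^{-2}\eta)=0,\ D\mathcal R(a)\eta\in T_{\mathcal R(a)}M_{k-1}\}. \tag{15}$$
Invariance follows from the definition. For (i), multiply the chain of $\mathcal R(a)$ by $2k-1$ and append $\varphi$.

If $a\in X_k$, then $e^{-2a}\in X_k$, so $a\in Z$. The operator $z^{2k-1}Iz^{-2k}$ is diagonal on monomials, so (13) gives $\mathcal R(a)\in X_k\subset X_{k-1}$. This proves (ii) by induction.

For (iii), we first show by induction on $k$ that $K_l[v]\in T_aM_k$ for every $l$. This is clear for $k=0$. Let $k\ge1$ and $\eta=K_l[v]$, and note that $\mathcal R(a)$ is again holomorphic near $\overline{\mathbb D}_2$. Lemma 2.3 gives $\operatorname{res}(\varphi^{-2}\eta)=0$ and
$$D\mathcal R(a)\eta=-\eta+b\,I(-2\varphi^{-2}\eta)=K_l[\tilde\varphi'/\tilde\varphi]+cb$$
for some constant $c$. The first term on the right is tangent to $M_{k-1}$ by induction. So is the second, because $b=O(z^{2k-1})$ lies in $X_{k-1}$. By (15), $\eta\in T_aM_k$.

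Near $0$, the manifold $M_k$ is a graph over $Y_k$ and contains $X_k$. So $X_k$ has codimension $k$ in $T_aM_k$. By Lemma 2.1, $K_1[v],\dots,K_k[v]$ are independent modulo $X_k$. This proves (iii). $\square$

## 5. Proof of Theorem 1(b) and (c)

### The inner solutions

Put $n_i=|k_i|$ and $s_i=-\operatorname{sgn}k_i$. In the coordinate $y=(z-\xi_i)/r$ we can write
$$u_*=4s_i\log\big|c_iy^{n_i}e^{a_i^*(y)}\big|,$$
with $c_i>0$, $a_i^*$ holomorphic and $a_i^*(0)=0$. Condition (2) says exactly that $a_i^*\in X_{n_i}$. Also $\|a_i^*\|=O(r)$.

Fix $r$ so small that the discs $|z-\xi_i|\le3r$ are disjoint and contained in $\Omega$, and that each $a_i^*$ lies in the neighbourhood of $0$ where Proposition 4.1 and the chart below apply. Let $C_1$ and $C_2$ be the unions of the circles $|z-\xi_i|=r$ and $|z-\xi_i|=2r$, respectively. Write $W=W(C_2)$.

For each $n\ge1$, the space $Y_k$ contains exactly one of $y^n$ and $y^{-n}$, and only finitely many negative powers occur. By the inverse function theorem,
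$$a\longmapsto(\operatorname{Re}a|_{|y|=2},\ \operatorname{Im}a_0)$$
is a diffeomorphism from a neighbourhood of $0$ in $M_k$ onto one in $W(\{|y|=2\})\times\mathbb R$.

So for small $f\in W$ there is a unique $a_i(f)\in M_{n_i}$ near $a_i^*$ that has real constant term and satisfies $4s_i\operatorname{Re}(a_i(f)-a_i^*)=f$ on $|y|=2$. Define
$$u^{\rm in}(\varepsilon,f)=s_i\,U_{\varepsilon,\varphi}(y),\qquad\varphi=c_iy^{n_i}e^{a_i(f)}.$$
For $\varepsilon\ne0$, Lemma 3.3 shows that this solves (1) in the whole disc $|z-\xi_i|<2r$, with
$$\lambda=8\varepsilon^2/r^2.$$
For $\varepsilon=0$ it is defined on the closed annuli between $C_1$ and $C_2$, and it equals $u_*+f$ on $C_2$.

Let $\mathcal Ef$ be the derivative of $u^{\rm in}(0,\cdot)$ at $0$ in the direction $f$. By Proposition 4.1(iii) and the homogeneity of $K_j$, it is the unique function that equals $f$ on $C_2$ and has, in the $i$-th punctured disc, the form
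$$\operatorname{Re}\Big(\sum_{j=1}^{n_i}t_{ij}K_j[v_*]+\eta_i(y)\Big),\qquad t_{ij}\in\mathbb C,\quad\eta_i\in X_{n_i}. \tag{16}$$

### The outer solution and the matching equation

Let $\Omega_0=\Omega\setminus\bigcup_i\{|z-\xi_i|\le r\}$, and let $\mathcal G$ be its Dirichlet Green operator. Let $\mathcal H(\phi,p)$ be the harmonic function in $\Omega_0$ equal to $\phi$ on $C_1$ and to $p$ on $\partial\Omega$. By Hermite interpolation, there is a finite-dimensional space $\mathcal P$ of real harmonic polynomials on which the map $p\mapsto(\partial^{2j-1}p(\xi_i))_{i,j}\in\mathbb C^d$ is onto.

For small $(\varepsilon,f,p)\in\mathbb R\times W\times\mathcal P$, the implicit function theorem in $C(\overline\Omega_0)$ gives a unique solution near $u_*$ of
$$u^{\rm out}=\mathcal H\big(u^{\rm in}(\varepsilon,f),p\big)+\lambda\mathcal G\big(e^{u^{\rm out}}-e^{-u^{\rm out}}\big).$$
It depends smoothly on the parameters. After restriction to $C_2$, both $\mathcal H$ and $\mathcal G$ map continuous data boundedly into $C^1(C_2)\subset W$. Hence
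$$\mathcal M(\varepsilon,f,p)=(u^{\rm in}-u^{\rm out})|_{C_2}$$
is a smooth map into $W$. It is even in $\varepsilon$, and $\mathcal M(0,0,0)=0$.

Suppose that $\mathcal M=0$ and $\varepsilon\ne0$. On each annulus, $\phi=u^{\rm in}-u^{\rm out}$ has zero boundary values and satisfies $|\Delta\phi|\le C\lambda|\phi|$. For small $\lambda$ this forces $\phi=0$. The two functions then form one smooth solution of (1) in $\Omega$, with boundary values $p$.

The derivative of $\mathcal M$ in $(f,p)$ at the origin is
$$L(f,p)=f-\mathcal H(\mathcal Ef,p)|_{C_2}.$$
By interior estimates for harmonic functions, $L(\cdot,0)$ is the identity minus a compact operator.

### Solving the matching equation

*Case (c).* Set $p=0$ and restrict to symmetric $f$. By Lemma 3.3(ii), the invariance of $M_k$, and the uniqueness of $a_i(f)$ and $u^{\rm out}$, the functions $u^{\rm in}$, $u^{\rm out}$ and $\mathcal M$ are symmetric.

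Suppose $L(f,0)=0$. Then the harmonic functions $\mathcal Ef$ and $\mathcal H(\mathcal Ef,0)$ agree on $C_1\cup C_2$, hence on the annuli. They define a symmetric harmonic function on $\Omega\setminus\Xi$ that vanishes on $\partial\Omega$. By (16), this function is $w_t$ for some $t\in\ker\mathcal J$. So $t=0$, and therefore $f=0$. By the Fredholm alternative, $L(\cdot,0)$ is an isomorphism of the symmetric subspace of $W$.

*Case (b).* We show that $L:W\times\mathcal P\to W$ is onto. Let $\mathcal E_0f$ be the ordinary harmonic extension of $f$ to the discs, and put $L_0f=f-\mathcal H(\mathcal E_0f,0)|_{C_2}$. The gluing argument just given and the maximum principle show that $L_0$ is injective. By the Fredholm alternative it is onto.

Given $f$, choose $p\in\mathcal P$ such that $\partial^{2j-1}(\mathcal E_0f+p)(\xi_i)=0$ for all $i$ and $j\le n_i$. Then $\mathcal E_0f+p$ has the form (16), so it equals $\mathcal E(f+p|_{C_2})$. Thus $L(f+p|_{C_2},p)=L_0f$, and $L$ is onto. Its kernel is finite-dimensional, and we restrict $(f,p)$ to a closed complement of the kernel.

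In both cases the implicit function theorem gives a unique small smooth solution $(f(\varepsilon),p(\varepsilon))$ of $\mathcal M=0$ in the chosen space. By uniqueness it is even in $\varepsilon$, hence $O(\varepsilon^2)$. This defines $u_\lambda$, and $u_\lambda=u_*+O(\lambda)$ on $\overline\Omega_0$. In case (c), $u_\lambda$ vanishes on $\partial\Omega$ and is symmetric on $\Omega_0$, hence on $\Omega$ by real analyticity.

### Convergence in the discs, and the masses

Fix $i$ and $0<\rho<1$. Let $(\varphi_j)$ and $(\varphi_j^*)$ be the chains belonging to $f(\varepsilon)$ and to $f=0$. They differ by $O(\varepsilon^2)$ on $\mathbb A$. By the maximum principle, $\varphi_0=\varphi_0^*+O(\varepsilon^2)$ on $\mathbb D_2$. The functions $\varphi_j^*$ have no zeros in $\rho\le|y|\le2$. Integrating (11) inwards, we obtain inductively $\varphi_j=\varphi_j^*+O(\varepsilon^2)$ there.

Now integrate (8) inwards from $\mathbb A$, where $\Phi$ is given by (12). On $\rho\le|y|\le2$ we get $\Phi=1+\varepsilon S+O(\varepsilon^2)$, with $S$ a uniformly bounded weighted shift. Since $\langle Se_n,e_n\rangle=0$, formula (9) gives $N_n=1+O(\varepsilon^2)$. This proves the first part of (3).

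By elliptic estimates, $u_\lambda\to u_*$ in $C^1_{\rm loc}(\Omega\setminus\Xi)$. On the disc $D$ of radius $\rho$ about $\xi_i$, the divergence theorem and the Pohozaev identity give
$$\lambda\int_D(e^{u_\lambda}-e^{-u_\lambda})=-\int_{\partial D}\partial_\nu u_\lambda,$$
$$2\lambda\int_D(e^{u_\lambda}+e^{-u_\lambda})=\rho\int_{\partial D}\Big((\partial_\nu u_\lambda)^2-\tfrac12|\nabla u_\lambda|^2+\lambda(e^{u_\lambda}+e^{-u_\lambda})\Big).$$
Let $\lambda\to0$ and then $\rho\to0$. The right sides tend to $8\pi k_i$ and $16\pi k_i^2$. So the masses are $4\pi k_i(k_i\pm1)$. This completes the proof of Theorem 1. $\square$

## 6. Proof of Theorem 2

By a similarity and the symmetry $u\mapsto-u$, we may assume that $g(0)=0$, $g'(0)=1$, and the charge is $-k$. With $z=g(\zeta)$,
$$u_*=4k\log|\zeta|,\qquad h_1=4k\operatorname{Re}\log(\zeta/z),\qquad v_*=kV,\qquad V=\frac1{\zeta g'(\zeta)}.$$

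**(a)** Condition (2) says that $\zeta/z$ is even modulo $z^{2k}$, that is, $g^{-1}$ is odd modulo $z^{2k+1}$. This property is preserved by inversion of power series, so it is equivalent to (4).

**(b)** Under (4), a power series is even modulo $z^{2k}$ exactly when it is even modulo $\zeta^{2k}$ as a function of $\zeta$. By Lemma 2.1, the span of $K_1[v_*],\dots,K_k[v_*]$ therefore has a unique basis of the form
$$\eta_j=\frac{\zeta^{1-2j}}{\sqrt{2j-1}}+\sum_{n\ge0}c_{jn}\zeta^n\qquad(1\le j\le k).$$
Define $B_{lj}=\sqrt{2l-1}\,c_{j,2l-1}$. This is a polynomial in the $g_n$, homogeneous of weight $2l+2j-2$ when $g_n$ has weight $n-1$.

The harmonic function with zero boundary values and the singularity of $\operatorname{Re}\sum t_j\eta_j$ is
$$\operatorname{Re}\sum_j\frac{t_j\zeta^{1-2j}-\bar t_j\zeta^{2j-1}}{\sqrt{2j-1}}.$$
So in this basis $\ker\mathcal J$ is given by $\bar t+Bt=0$. The real determinant of $t\mapsto t+\overline{Bt}$ is $\det(1-B\bar B)$. If it is nonzero, Theorem 1(c) applies.

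For the map $g(r\zeta)/r$, condition (4) still holds, and the determinant is a polynomial in $r$ that equals $1$ at $r=0$. It therefore has finitely many zeros.

**(c)** Necessity follows from (a) and Theorem 1(a). Assume (4) with $k=2$. It suffices to prove that $\|B\|<1$.

We use three classical facts from [8].

- For convex $g$ there is a probability measure $\nu$ on $S^1$ with $\log g'(\zeta)=-2\int\log(1-\omega\zeta)\,d\nu(\omega)$.
- For convex $g$ the function $\zeta g'$ is starlike, so $V$ is univalent.
- (Generalized area theorem.) If $V=1/\zeta+O(1)$ is univalent in $\mathbb D$, $F$ is a polynomial and $F(V)=\sum c_n\zeta^n$, then $\sum n|c_n|^2\le0$.

By (4), the first and third moments of $\nu$ vanish. Put
$$m_n=\int\omega^{2n}d\nu,\qquad \mu_2=m_2-m_1^2,\qquad\mu_3=m_3-3m_1m_2+2m_1^3.$$
Writing $*$ for coefficients that play no role, we have
$$\log g'=m_1\zeta^2+\tfrac12m_2\zeta^4+*\zeta^5+\tfrac13m_3\zeta^6+O(\zeta^7).$$
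Hence
$$V=\zeta^{-1}-m_1\zeta-\tfrac12\mu_2\zeta^3+O(\zeta^4),$$
$$V^2=\zeta^{-2}+*+*\zeta^2+*\zeta^3-\tfrac23\mu_3\zeta^4+O(\zeta^5),$$
$$V^3+3m_1V=\zeta^{-3}-\tfrac32\mu_2\zeta+*\zeta^2-(m_1^3+\mu_3)\zeta^3+O(\zeta^4).$$
Since $\partial_z=V\zeta\partial_\zeta$, we have $K_2[2V]=V\big((\zeta\partial_\zeta)^2-16\big)V^2$. It follows that $\eta_1=V$ and
$$\sqrt3\,\eta_2=V^3+3m_1V+*\zeta^2+\tfrac23\mu_3\zeta^3+O(\zeta^4).$$
Therefore $-B=\frac23B_0+\frac13B_1$, where
$$B_\theta=\begin{pmatrix}m_1&\frac{\sqrt3}2\mu_2\\[2pt] \frac{\sqrt3}2\mu_2&m_1^3+\theta\mu_3\end{pmatrix}.$$
The area theorem applied to $t_1V+t_2(V^3+3m_1V)/\sqrt3$ gives $\|B_1\|\le1$.

Let $\mu=|m_1|$. If $\mu=1$, then $\nu$ consists of two equal antipodal atoms, and $\Omega$ is a strip. As $\Omega$ is bounded, $\mu<1$. Also $|\mu_2|\le\int|\omega^2-m_1|^2d\nu=1-\mu^2$. So the entries of $B_0$ are bounded in modulus by those of the symmetric matrix with diagonal $(\mu,\mu^3)$ and off-diagonal entry $\frac{\sqrt3}2(1-\mu^2)$. That matrix has norm less than $1$, because
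$$(1-\mu)(1-\mu^3)-\tfrac34(1-\mu^2)^2=\tfrac14(1-\mu)^4>0.$$
Thus $\|B_0\|<1$, and so $\|B\|<1$.

**(d)** On $\overline{\mathbb D}$ we have $\operatorname{Re}g'>0$ and $|g''/g'|\le|\zeta|^2$. So $g$ is univalent near $\overline{\mathbb D}$ and convex in $\mathbb D$.

Apply (a) to $g\big((\zeta+\zeta_0)/(1+\bar\zeta_0\zeta)\big)$. The first balance condition at $g(\zeta_0)$ becomes
$$\frac{g''(\zeta_0)}{g'(\zeta_0)}=\frac{2\bar\zeta_0}{1-|\zeta_0|^2}.$$
The bound on $g''/g'$ forces $\zeta_0=0$. But $g^{(4)}(0)=24\tau\ne0$. So no point is balanced for any $k\ge2$, and Theorem 1(a) gives the conclusion. $\square$

## 7. Proof of Theorem 3

Let $\mathcal B\in\mathbb C^d$ denote the vector of left sides of (2). We use the classical smooth dependence of Green's function on the domain.

**(a)** Let $D_i$ be the unit disc centred at the real point $\xi_i$, where $\xi_1,\dots,\xi_m=4,8,\dots,4m$. Choose smooth simply connected domains $\Omega_n$ that contain $\bigcup D_i$ and lie in the $1/n$-neighbourhood of $\bigcup D_i\cup[\xi_1,\xi_m]$. Let $\beta$ be a smooth cutoff equal to $1$ on $\overline{\mathbb D}$ and supported in $|z|<3/2$. For small $c\in\mathbb C^d$, define a diffeomorphism of the plane by
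$$\Theta_c(z)=z+\sum_i\beta(z-\xi_i)\sum_{j\le|k_i|}c_{ij}(z-\xi_i)^{2j}.$$
Let $\mathcal B_n(c)$ be the balance vector of the points $\xi_i$ in $\Theta_c(\Omega_n)$. Let $\mathcal B_\infty(c)$ be their balance vector in the disjoint union $\bigcup\Theta_c(D_i)$.

Suppose $c_n\to c$. By Carathéodory's kernel theorem [8], the normalized Riemann maps $g_{n,i}:\mathbb D\to\Theta_{c_n}(\Omega_n)$ with $g_{n,i}(0)=\xi_i$ converge locally uniformly to the Riemann map of $\Theta_c(D_i)$. So the regular parts of the Green functions $G_n$ converge near $(\xi_i,\xi_i)$. For $l\ne i$ we get $|g_{n,i}^{-1}(\xi_l)|\to1$, that is, $G_n(\xi_i,\xi_l)\to0$. By Harnack's inequality, $G_n\to0$ near $(\xi_i,\xi_l)$. By harmonicity all derivatives converge as well.

Both $\mathcal B$ and $\mathcal J$ are continuous functions of finitely many of these derivatives. In particular $\mathcal B_n\to\mathcal B_\infty$ uniformly for small $c$.

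In the disjoint union,
$$h_i=4k_i\operatorname{Re}\sum_jc_{ij}(z-\xi_i)^{2j-1}+O(|c|^2).$$
So $\mathcal B_\infty$ has a nondegenerate zero at $c=0$. By Brouwer degree, $\mathcal B_n$ has zeros $c_n\to0$. The corresponding maps $\mathcal J$ converge to the one for the disjoint discs, which is invertible because $B=0$ for a disc. Theorem 1(c) applies in $\Theta_{c_n}(\Omega_n)$ for large $n$.

**(b)** The embeddings form an open subset of $C^\infty(\overline\Omega;\mathbb C)$, hence a Baire space. Fix charges with $d>m$ and a compact set $\mathcal K$ of $m$-tuples of distinct points of $\Omega$. Let $\mathcal B(\Theta,\xi)$ be the balance vector of the points $\Theta(\xi_i)$ in $\Theta(\Omega)$. The set of $\Theta$ for which $\mathcal B(\Theta,\cdot)$ has a zero in $\mathcal K$ is closed. Countably many such sets cover all cases, so it suffices to show that each has empty interior.

We claim that $D_\Theta\mathcal B$ is onto $\mathbb C^d$. Take variations that vanish near the points and have normal velocity $\phi$ on the boundary. By Hadamard's formula, the variation of $u_*$ is the harmonic function with boundary values $-\phi\,\partial_\nu u_*$. If the claim failed, the Poisson formula would give $c\in\mathbb C^d\setminus\{0\}$ such that
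$$w(z)=\operatorname{Re}\sum_{i,j}c_{ij}\,\partial_y^{2j-1}G(z,y)\big|_{y=\Theta(\xi_i)}$$
satisfies $\partial_\nu w\,\partial_\nu u_*\equiv0$ on the boundary. Then $w$ or $u_*$ has zero Cauchy data on a boundary arc, and so vanishes identically. This is impossible, since both have singularities.

Now fix $\Theta$. By compactness there is a finite-dimensional space $E$ of variations such that $(e,\xi)\mapsto\mathcal B(\Theta+e,\xi)$ is a submersion for small $e\in E$ and $\xi$ near $\mathcal K$. Its zero set is a manifold of dimension $\dim E+2m-2d<\dim E$. The projection of this set to $E$ has measure zero. So there are arbitrarily small $e$ for which $\mathcal B(\Theta+e,\cdot)$ has no zero in $\mathcal K$. $\square$
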